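\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.6cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\HH}{\mathrm{H}_{\Lambda}}
\newcommand{\Wr}{\operatorname{Wr}}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle #1\right|}

\title[Six-vertex model and Riccati equations]{Six-vertex model and Riccati equations:\\ a proof by linear dependence}
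\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Galleas found that the eigenvalues of the six-vertex model's transfer matrix satisfy non-linear differential equations of Riccati type. We give a short proof which covers every eigenvalue in every sector, for arbitrary anisotropy, inhomogeneities and diagonal twist. In the sector with $n$ reversed spins we show that $n+1$ explicit functions are linearly dependent, and the differential equations are then read off from Wronskians. We also recover the associated conserved quantities and prove the conjecture on which Galleas's integration of the sectors $n>3$ rests.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:INTRO}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A Riccati equation is what remains of a linear problem after one passes to ratios of its solutions. When such an equation appears in a lattice model, it is therefore natural to look for the vector space behind it. For the six-vertex model this is a space of trigonometric polynomials, and working in it from the start removes nearly all computation.

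\subsection{Differential description of the spectrum}
Let $\Lambda$ be an eigenvalue of the six-vertex transfer matrix in the sector with $n$ reversed spins. Building on \cite{Gal15}, Galleas \cite{Gal17} attached to $\Lambda$ an \emph{auxiliary linear problem}, whose compatibility condition is the vanishing of a determinant of size $n+1$. His main result is that the spectrum is consequently governed by equations of Riccati type. More precisely, $\Lambda$ satisfies a first-order Riccati equation for $n=1,2$. It can also be written in terms of a solution $h$ of a Riccati equation of order $n$ with integer coefficients, whose integration constants are the Bethe roots. The latter statement is obtained by successive elimination for $n\le 3$ and is conjectured for $n>3$. The sequel \cite{Gal18} gives a simpler derivation of the first-order equations, valid for all $n$, by letting two variables of the determinant coalesce.

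For an eigenvalue to satisfy the determinant equation, these derivations need a non-zero solution of the linear problem. This point is not treated in \cite{Gal17}, and the solution constructed there can vanish (Remark~\ref{rem:zero}).

\subsection{Baxter's equation}
A second route starts from Baxter's \textsc{t-q} equation \cite{Bax82}. Belliard and Slavnov \cite{BS19} showed, with the details given in the rational case, that the determinant vanishes when $\Lambda$ comes from a solution of the Bethe equations. To reach the whole spectrum in this way one must know that every eigenvalue has a Baxter polynomial. This is known, and it is usually proved by constructing a \textsc{q}-operator \cite{BLZ97,BGK14}, by constructing a complete set of Bethe vectors for generic parameters (see \cite{TV95} and the recent \cite[Lemma 2.1]{XXZ26}), or, as in \cite{MTV09} for the rational model, by separation of variables.

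\subsection{This work}
Our main statement is Theorem~\ref{thm:main}. Its proof uses only the quadratic exchange relations and linear algebra, and it has three steps:
\begin{itemize}
\item a short induction gives the linear problem in a form containing an arbitrary trigonometric polynomial;
\item its solution is visibly non-zero for small anisotropy, so the determinant vanishes there, and hence everywhere;
\item the determinant has the form $\det(g_k(x_i))$, so the functions $g_k$ are linearly dependent and their Wronskian vanishes.
\end{itemize}
In contrast with \cite{Gal17,Gal18}, there is no elimination, no limit of a matrix with singular entries and no differential equation to integrate. The explicit coefficients of the off-shell Bethe ansatz relation are never used. In contrast with the second route, we construct no \textsc{q}-operator and no eigenvectors, and we neither solve the Bethe equations nor count their solutions. The Baxter polynomial is simply the linear relation among the $g_k$.

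Several ingredients are borrowed. The linear problem and the idea of keeping $n-1$ points fixed are due to Galleas \cite{Gal15,Gal18}. A rational version of the form \eqref{ALP} appears in \cite[Section 3.3]{BS19}, where it is derived from the off-shell relation with a Cauchy matrix and a contour integral. Here it is proved directly and used in the opposite direction. Evaluating creation operators at the inhomogeneities to obtain a basis is a familiar device (compare \cite{MS96}), as is analytic continuation from generic parameters.

\subsection{Outline}
Section~\ref{sec:ALG} fixes conventions and Section~\ref{sec:SPEC} contains the whole proof. The remaining sections translate the result into the notation of \cite{Gal17}: Section~\ref{sec:EXPL} deals with the explicit differential equations and Section~\ref{sec:CONS} with the conserved quantities. Section~\ref{sec:CONCL} contains concluding remarks.

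%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Algebraic formulation}\label{sec:ALG}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Transfer matrix}
Fix $L\geq 1$ and complex parameters $\gamma,\mu_1,\dots,\mu_L,\phi_1,\phi_2$. Put $a(x)\coloneqq\sinh(x+\gamma)$, $b(x)\coloneqq\sinh x$, $c\coloneqq\sinh\gamma$ and
\begin{equation}\label{rmat}
\mathcal{R}(x)\coloneqq\begin{pmatrix} a(x)&0&0&0\\ 0&b(x)&c&0\\ 0&c&b(x)&0\\ 0&0&0&a(x)\end{pmatrix}.
\end{equation}
The transfer matrix $\T(x)\coloneqq\phi_1\cA(x)+\phi_2\cD(x)$ acts on $(\C^2)^{\otimes L}$, where
\begin{equation}
\mathcal{R}_{01}(x-\mu_1)\cdots\mathcal{R}_{0L}(x-\mu_L)\eqqcolon
\begin{pmatrix}\cA(x)&\cB(x)\\ \mathcal{C}(x)&\cD(x)\end{pmatrix}_{0}.
\end{equation}
Let $e_1,e_2$ be the standard basis of $\C^2$. For $0\le n\le L$, let $\V_n$ be spanned by the tensor monomials with $n$ factors $e_2$. Then $\T(x)$ preserves $\V_n$, while $\cB(x)$ raises $n$ by one. On $\ket{0}\coloneqq e_1^{\otimes L}$ the operators $\cA(x)$ and $\cD(x)$ act as the scalars
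\[
\lambda_{\cA}(x)\coloneqq\prod_{j=1}^L a(x-\mu_j),\qquad \lambda_{\cD}(x)\coloneqq\prod_{j=1}^L b(x-\mu_j).
\]
An \emph{eigenvector}, left or right, always means a common eigenvector of all $\T(x)$. Its \emph{eigenvalue} $\Lambda(x)$ is an entire function.

\subsection{Yang-Baxter algebra}
We use only the following textbook consequences of the Yang-Baxter equation \cite{KBI93}: the relations $[\T(x),\T(y)]=[\cB(x),\cB(y)]=0$ and
\begin{equation}\label{exch}
b(x-y)\,\cE(x)\cB(y)=b(x-y+\eta)\,\cB(y)\cE(x)-b(\eta)\,\cB(x)\cE(y),
\end{equation}
where $(\cE,\eta)$ stands for either $(\cA,-\gamma)$ or $(\cD,\gamma)$.

\subsection{Trigonometric polynomials}
Let $\W_n$ be the span of the functions $p_k(x)\coloneqq e^{(n-2k)x}$, $0\le k\le n$. This space is stable under translations. For points $x_0,\dots,x_n$ distinct modulo $\mathrm{i}\pi$ we write
\begin{equation}
P_i(x)\coloneqq\prod_{k\neq i}b(x-x_k),\qquad \rho_i\coloneqq\frac{1}{P_i(x_i)},\qquad X_i\coloneqq(x_0,\dots,\widehat{x_i},\dots,x_n).
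\end{equation}
The $P_i$ form a basis of $\W_n$, and $Q=\sum_i\rho_iQ(x_i)P_i$ for $Q\in\W_n$ is Lagrange's interpolation formula. Interpolating $S\in\W_{n-1}$ at $x_0,\dots,x_{n-1}$ and evaluating at $x_n$ gives
\begin{equation}\label{lagr}
\sum_{i=0}^n\rho_i\,S(x_i)=0\qquad\text{for all } S\in\W_{n-1}.
\end{equation}
Finally, given a function $\Lambda$, we define the difference operators
\begin{equation}\label{tau}
(\tau Q)(x)\coloneqq\phi_1\lambda_{\cA}(x)\,Q(x-\gamma)+\phi_2\lambda_{\cD}(x)\,Q(x+\gamma),\qquad
\HH Q\coloneqq\tau Q-\Lambda Q .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectral problem and linear dependence}\label{sec:SPEC}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The linear problem}
Under a suitable weighted sum, moving $\cE$ past a product of operators $\cB$ amounts to a translation by $\eta$.

\begin{lem}[Exchange identity]\label{lem:exch}
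Let $\cY_i\coloneqq\prod_{k\neq i}\cB(x_k)$. For every $Q\in\W_n$,
\begin{equation}\label{EY}
\sum_{i=0}^n\rho_i\,Q(x_i)\,\cE(x_i)\,\cY_i=\sum_{i=0}^n\rho_i\,Q(x_i+\eta)\,\cY_i\,\cE(x_i).
\end{equation}
\end{lem}

\begin{proof}
We use induction on $n$. For $n=0$ the function $Q$ is constant and the claim is trivial. For $n\geq1$, linearity and symmetry in the points reduce the claim to $Q=P_0$. Thus $Q(x)=S(x)\,b(x-x_n)$ with $S\in\W_{n-1}$, and the term $i=n$ on the left vanishes. For $i<n$ write $\cY_i=\widetilde{\cY}_i\,\cB(x_n)$, and note that the weights of the points $x_0,\dots,x_{n-1}$ are $\rho_i\,b(x_i-x_n)$. By the induction hypothesis for $S$, followed by \eqref{exch}, the left-hand side equals
\begin{multline*}
\sum_{i<n}\rho_i\,S(x_i+\eta)\,\widetilde{\cY}_i\;b(x_i-x_n)\,\cE(x_i)\cB(x_n)\\
=\sum_{i<n}\rho_i\,Q(x_i+\eta)\,\cY_i\,\cE(x_i)-b(\eta)\Big[\sum_{i<n}\rho_i\,S(x_i+\eta)\Big]\cY_n\,\cE(x_n).
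\end{multline*}
By \eqref{lagr} the bracket is $-\rho_nS(x_n+\eta)$, and $b(\eta)S(x_n+\eta)=Q(x_n+\eta)$.
\end{proof}

\begin{prop}[Auxiliary linear problem]\label{prop:ALP}
Let $\bra{\Psi}$ be a left eigenvector with eigenvalue $\Lambda$, and put $\cF(x_1,\dots,x_n)\coloneqq\bra{\Psi}\cB(x_1)\cdots\cB(x_n)\ket{0}$. Then
\begin{equation}\label{ALP}
\sum_{i=0}^n\rho_i\,(\HH Q)(x_i)\;\cF(X_i)=0\qquad\text{for all } Q\in\W_n.
\end{equation}
\end{prop}

\begin{proof}
Add the two cases of \eqref{EY} with weights $\phi_1$ and $\phi_2$, and place the result between $\bra{\Psi}$ and $\ket{0}$.
\end{proof}

\subsection{Compatibility condition}
The choices $Q=p_0,\dots,p_n$ turn \eqref{ALP} into a square system for the unknowns $\rho_i\cF(X_i)$, with determinant
\begin{equation}\label{Delta}
\Delta_{\Lambda}(x_0,\dots,x_n)\coloneqq\det\big((\HH p_k)(x_i)\big)_{0\le i,k\le n}.
\end{equation}

\begin{prop}[Vanishing of the determinant]\label{prop:det}
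For all values of the parameters, $\Delta_\Lambda$ vanishes identically for every eigenvalue $\Lambda$ on $\V_n$.
\end{prop}

\begin{proof}
Define $\Delta_{\T}\in\operatorname{End}(\V_n)$ by replacing the numbers $\Lambda(x_i)$ in \eqref{Delta} with the commuting operators $\T(x_i)$. It acts as $\Delta_\Lambda$ on each left or right eigenvector, so it suffices to prove $(\Delta_{\T})^{\dim\V_n}=0$. This expression is entire in $(\gamma,\mu_1,\dots,\mu_L)$, so we may restrict these parameters to any non-empty open set.

Every term of $\cB$ contains a factor $c$, and the diagonal part of \eqref{rmat} equals $b(x)\,\mathrm{Id}$ at $\gamma=0$. Hence $c^{-1}\cB$ is entire and
\[
c^{-1}\cB(x)\big|_{\gamma=0}=\sum_{j=1}^L\sigma_j^-\prod_{k\neq j}b(x-\mu_k),
\]
where $\sigma_j^-$ sends $e_1\mapsto e_2\mapsto0$ in the $j$-th factor. If the $\mu_k$ are distinct modulo $\mathrm{i}\pi$, the value at $x=\mu_j$ is a non-zero multiple of $\sigma_j^-$. The vectors $\prod_{j\in I}c^{-1}\cB(\mu_j)\ket{0}$ with $|I|=n$ therefore form a basis of $\V_n$ in a neighbourhood of such a point. We restrict to the part of this neighbourhood where $c\neq0$.

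There $\cF\not\equiv0$ for every left eigenvector in $\V_n^*$. By \eqref{ALP} the product of the entire functions $\Delta_\Lambda$ and $\cF(X_0)$ is zero, so $\Delta_\Lambda\equiv0$. Each left eigenspace of $\Delta_{\T}$ is stable under the commuting operators $\T(x)$, and thus contains such an eigenvector. Hence $0$ is the only eigenvalue of $\Delta_{\T}$, as required.
\end{proof}

\begin{rema}\label{rem:zero}
For special parameters $\cF$ does vanish. If $L=2$, $c\ne0$ and $\mu_2=\mu_1-\gamma$, then $\cB(x)\ket{0}=c\,a(x-\mu_1)(e_1\otimes e_2+e_2\otimes e_1)$. By \eqref{exch} these vectors span a $\T$-stable line. Its annihilator in $\V_1^*$ is spanned by a left eigenvector with $\cF\equiv0$. Proposition~\ref{prop:det} covers such cases too.
\end{rema}

\subsection{Non-linear differential equations}
We write $\partial=\mathrm{d}/\mathrm{d}x$ and denote Wronskians by $\Wr$, so that $\Wr(f,g)=fg'-f'g$.

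\begin{thm}[Riccati equations]\label{thm:main}
Let the parameters be arbitrary, let $0\le n\le L$, and let $\Lambda$ be an eigenvalue of the transfer matrix on $\V_n$.
\begin{enumerate}
\item[(i)] There is a non-zero $Q\in\W_n$ with $\Lambda=\tau Q/Q$. The function $h\coloneqq-Q'/Q$ satisfies the Riccati equation of order $n$
\begin{equation}\label{rich}
\Big[\prod_{k=0}^n(\partial-h-n+2k)\Big]\,1=0 .
\end{equation}
\item[(ii)] The eigenvalue satisfies the differential equation
\begin{equation}\label{wron}
\Wr(\tau p_0-\Lambda p_0,\dots,\tau p_n-\Lambda p_n)=0 .
\end{equation}
\item[(iii)] Let $Q_1,Q_2$ be a basis of a plane $\mathbb{U}\subseteq\W_n$ containing $Q$, and put $f_j\coloneqq\tau Q_j$. Then $\Lambda$ satisfies the Riccati equation
\begin{multline}\label{ric}
(Q_1f_2-Q_2f_1)\,\Lambda'+\Wr(Q_1,Q_2)\,\Lambda^2\\
-\big[\Wr(f_1,Q_2)+\Wr(Q_1,f_2)\big]\Lambda+\Wr(f_1,f_2)=0 .
\end{multline}
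In particular, $\mathbb{U}$ may be the plane cut out by any $n-1$ independent conditions $(\tau P)(y_l)=\Lambda(y_l)P(y_l)$ on $P\in\W_n$. The coefficients then depend on the eigenvalue only through the numbers $\Lambda(y_1),\dots,\Lambda(y_{n-1})$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:det}, the vectors $\big((\HH p_k)(x)\big)_{0\le k\le n}$ with $x\in\C$ lie in a hyperplane of $\C^{n+1}$. So the functions $\HH p_k$ are linearly dependent. This gives \eqref{wron}, as well as a non-zero $Q\in\W_n$ with $\HH Q=0$. The operator $\prod_k(\partial-n+2k)$ annihilates $Q$, and conjugation by $Q$ turns $\partial$ into $\partial-h$; this gives \eqref{rich}. If $Q\in\mathbb{U}$, then $f_1-\Lambda Q_1$ and $f_2-\Lambda Q_2$ are linearly dependent, and \eqref{ric} is the vanishing of their Wronskian. The last assertion holds because $Q$ satisfies the stated condition at every point.
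\end{proof}

\begin{rema}
Neither equation for $\Lambda$ is vacuous. The term of highest degree in \eqref{wron} is a non-zero constant times $\Lambda^{n+1}$, and $\Wr(Q_1,Q_2)\not\equiv0$ in \eqref{ric}. Moreover, meromorphic functions on a domain are linearly dependent as soon as their Wronskian vanishes. Hence \eqref{wron} and the functional equation $\Delta_\Lambda=0$ have the same meromorphic solutions, namely all the ratios $\tau Q/Q$ with $0\ne Q\in\W_n$.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Explicit form of the equations}\label{sec:EXPL}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now recover the formulae of \cite{Gal17}. In this section $c$, $\phi_1$ and $\phi_2$ are non-zero.

\subsection{Functional equations}
For $i\neq0$ we have
\begin{align*}
\rho_0P_0(x_0+\eta)&=\prod_{k\neq0}\frac{b(x_0-x_k+\eta)}{b(x_0-x_k)},\\
\rho_iP_0(x_i+\eta)&=\frac{b(\eta)}{b(x_i-x_0)}\prod_{k\neq0,i}\frac{b(x_i-x_k+\eta)}{b(x_i-x_k)} .
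\end{align*}
Thus \eqref{ALP} with $Q=P_0$ is \cite[Theorem 3.10]{Gal17}. The system obtained there by permuting the variables has the matrix
\begin{equation}\label{Mij}
\mathrm{M}_{i,j}=\rho_i\,(\HH P_j)(x_i),\qquad 0\le i,j\le n .
\end{equation}
Since the $P_j$ form a basis of $\W_n$, Galleas's condition $\det(\mathrm{M}_{i,j})=0$ is equivalent to $\Delta_\Lambda=0$.

\begin{rema}
The Riccati equations of \cite{Gal18} arise from this condition by fixing $x_{l+1}=y_l$ and letting $x_0,x_1\to x$. In a basis of $\W_n$ extending $Q_1,Q_2$ the matrix in \eqref{Delta} is block triangular, so the outcome is \eqref{ric} up to a factor. If the conditions at the $y_l$ are dependent, the same procedure gives $0=0$. Nothing is therefore lost by requiring independence in Theorem~\ref{thm:main}(iii).
\end{rema}

\subsection{Case $n=1$}
Here $\mathbb{U}=\W_1$ and we take $Q_{1,2}=e^{\pm x}$. With $\lambda_\pm\coloneqq\pm\phi_1\lambda_{\cA}+\phi_2\lambda_{\cD}$ we have $f_{1,2}=(\lambda_+\cosh\gamma\pm c\lambda_-)e^{\pm x}$. Dividing \eqref{ric} by $2$ gives
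\begin{multline}
-c\lambda_-\Lambda'+(2\lambda_+\cosh\gamma+c\lambda_-')\Lambda-\Lambda^2\\
=\lambda_+^2\cosh^2\gamma-c^2\lambda_-^2+c\cosh\gamma\,\Wr(\lambda_+,\lambda_-),
\end{multline}
which is the Riccati equation of \cite[Section 5.2]{Gal17}.

\subsection{Case $n=2$}
As in \cite[Section 7.2]{Gal17}, let $\phi_1=\phi_2=1$ and $\mu_j=0$. Put $\Lambda_0\coloneqq\Lambda(0)$ and $s_k\coloneqq\sinh(x+k\gamma)$. The condition at $y_1=0$ reads $c^LP(-\gamma)=\Lambda_0P(0)$. It defines the plane with basis
\[
Q_1=s_0s_1,\qquad Q_2=c^Ls_1^2+\Lambda_0s_0^2 .
\]
From $\Wr(s_1,s_0)=c$ and $s_k^2-s_{k-1}s_{k+1}=c^2$ we get $\Wr(Q_1,Q_2)=-cK$ and $Q_1f_2-Q_2f_1=c^2\bar K$, where
\[
K=c^Ls_1^2-\Lambda_0s_0^2,\qquad
\bar K=\lambda_{\cA}\,s_0\,(c^Ls_1-\Lambda_0s_{-1})+\lambda_{\cD}\,s_1\,(\Lambda_0s_0-c^Ls_2).
\]
Hence \eqref{ric} becomes
\begin{equation}
c\bar K\Lambda'=-c^{-1}\Wr(f_1,f_2)+c^{-1}\big[\Wr(f_1,Q_2)+\Wr(Q_1,f_2)\big]\Lambda+K\Lambda^2 .
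\end{equation}
Expanding the three coefficients on the right with $\Wr(s_j,s_k)=\sinh((j-k)\gamma)$ gives Galleas's $\mathcal{K}_0$, $\mathcal{K}_1$ and $\mathcal{K}_2$. The term $c^Ls_2$ of $\bar K$ is printed with the opposite sign in \cite[Section 7.2]{Gal17}, and with our sign in \cite[Section 9]{Gal17}.

\begin{rema}
Equation \eqref{wron} for $n=2$ takes the place of the second-order equation $\Sigma_2=0$ of \cite[Section 5.3]{Gal17}. We have not compared it term by term with the expanded coefficients in the appendix of that paper.
\end{rema}

\begin{rema}[Schr\"odinger form]
Elements of $\W_2$ satisfy $P'''=4P'$. Therefore $\Wr(Q_1,Q_2,Q)=0$ reads $KQ''-K'Q'+(K''-4K)Q=0$. For the same reason $(K')^2-2KK''+4K^2$ is constant, and its value at $x=0$ is $4c^{L+2}\Lambda_0$. The substitution $Q=K^{1/2}\psi$ then yields
\[
\psi''-3c^{L+2}\Lambda_0K^{-2}\,\psi=\psi .
\]
With $\Lambda_0=c^L\omega_0^2$ this is the Schr\"odinger equation of \cite[Section 9]{Gal17}. Since $K\not\equiv0$, there are meromorphic functions $u,v$ with $\tau P=uP+vP'$ for all $P\in\mathbb{U}$. So $\Lambda=u+vQ'/Q$ is an affine function of $\psi'/\psi$.
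\end{rema}

\subsection{General case}
For $n=1,2,3$, equation \eqref{rich} reads respectively
\begin{gather*}
h'+1=h^2,\qquad h''-3hh'+h(h^2-4)=0,\\
h'''-4hh''-(10-6h^2+3h')h'-(h^2-1)(h^2-9)=0 .
\end{gather*}
These are the equations derived in \cite[Section 5]{Gal17}, and for $n>3$ equation \eqref{rich} is the one conjectured there.

To express $\Lambda$ through Bethe roots, put $q\coloneqq e^\gamma$. As $x\to+\infty$ we have $\mathcal{R}(x)/b(x)\to\operatorname{diag}(q,1,1,q)$, so $\Lambda/\lambda_{\cD}\to\phi_1q^{L-n}+\phi_2q^n$. If $k$ is the least index for which $p_k$ occurs in $Q$, comparison with $\Lambda=\tau Q/Q$ gives
\[
(q^{2k}-1)(\phi_1q^{L-2n+2k}-\phi_2)=0 .
\]
If $n-k$ is the greatest such index, the limit $x\to-\infty$ gives the same relation with $q^{-1}$ in place of $q$. Suppose then that
\begin{equation}\label{gen}
q^{2k}\neq1\quad\text{and}\quad\phi_2\neq\phi_1q^{\pm(L-2n+2k)}\qquad\text{for }1\le k\le n .
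\end{equation}
Every non-zero $Q\in\W_n$ with $\HH Q=0$ now contains both $p_0$ and $p_n$. Hence $Q$ is unique up to a scalar and is proportional to $\prod_{l=1}^nb(w_l-x)$ for some $w_l\in\C$. We obtain $h=\sum_l\coth(w_l-x)$ and
\begin{equation}\label{bethe}
\Lambda(x)=\phi_1\lambda_{\cA}(x)\prod_{l=1}^n\frac{a(w_l-x)}{b(w_l-x)}+\phi_2\lambda_{\cD}(x)\prod_{l=1}^n\frac{a(x-w_l)}{b(x-w_l)} .
\end{equation}
Since $\Lambda$ is entire, the Bethe equations $(\tau Q)(w_l)=0$ follow. Also, $\HH$ has rank $n$ on $\W_n$, so generic points $y_l$ give independent conditions in Theorem~\ref{thm:main}(iii).

\begin{rema}
Without \eqref{gen}, formula \eqref{bethe} remains true provided that roots $w_l=\pm\infty$, corresponding to factors $e^{\mp x}$ of $Q$, are allowed. Such roots do occur: for $L=n=1$ and $\phi_1=q\phi_2$, the only solution up to scale is $Q=e^x$.
\end{rema}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
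\section{Determinants and conserved quantities}\label{sec:CONS}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The conserved quantities of \cite[Section 4]{Gal17} are built from minors of \eqref{Mij}. Let $\cV_0\coloneqq(\mathrm{M}_{\beta,\alpha})_{1\le\alpha,\beta\le n}$. For $i\ge1$, let $\cV_i$ be obtained from $\cV_0$ by replacing the column $\beta=i$ with $(-\mathrm{M}_{0,\alpha})_\alpha$. Extend the function $Q$ of Theorem~\ref{thm:main} to a basis $Q,R_1,\dots,R_n$ of $\W_n$ and set
\begin{equation}
\cS(z_1,\dots,z_n)\coloneqq\frac{\det\big((\HH R_k)(z_j)\big)_{1\le j,k\le n}}{V(z_1,\dots,z_n)},\qquad V(z_1,z_2,\dots)\coloneqq\prod_{j<k}b(z_k-z_j).
\end{equation}
Every term of $\T(x)$ contains an even number of factors $c$, so $\Lambda\in\W_L$ and $\HH R_k\in\W_{L+n}$. Hence $\cS$ is a symmetric Laurent polynomial in the $e^{z_j}$. It is a determinant of Slavnov type \cite{Sla89}, and the next computation is close to \cite[Proposition 3.1]{BS19}.

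\begin{prop}[Factorization of minors]\label{prop:minor}
There is a constant $\kappa\neq0$ such that
\begin{equation}\label{minor}
\det\cV_i=\kappa\,\rho_0\,Q(x_0)\,\cS(X_i),\qquad 0\le i\le n .
\end{equation}
\end{prop}

\begin{proof}
Write $V=V(x_0,\dots,x_n)$, and let $[\,\cdots]$ denote determinants with respect to the basis $Q,R_1,\dots,R_n$. We have $V(X_i)=(-1)^{n-i}\rho_iV$ and $V^2\prod_\beta\rho_\beta=(-1)^{n(n+1)/2}$. Evaluating both bases at $x_0,\dots,x_n$ and using Vandermonde's formula gives $[P_0,\dots,P_n]=\kappa'V$ with a constant $\kappa'\ne0$. Lagrange's formula then gives $[Q,P_1,\dots,P_n]=\kappa'\rho_0Q(x_0)V$. Since $\HH Q=0$,
\begin{align*}
\det\cV_i&=(-1)^i\Big(\prod_{\beta\neq i}\rho_\beta\Big)\det\big((\HH P_\alpha)(x_\beta)\big)_{\alpha\neq0,\,\beta\neq i}\\
&=(-1)^i\Big(\prod_{\beta\neq i}\rho_\beta\Big)\,[Q,P_1,\dots,P_n]\;V(X_i)\,\cS(X_i).
\end{align*}
Substituting the preceding identities yields \eqref{minor}.
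\end{proof}

\subsection{Galleas's conjecture}
Conjecture 5.6 of \cite{Gal17} states that, for $i\geq1$, the rescaled minor $\rho_0^{-1}\det\cV_i\prod_{j\neq0,i}b(x_0-x_j)$ is a trigonometric polynomial independent of $x_i$. This is immediate from \eqref{minor}.

\subsection{Generating functions}
Galleas's transport functions $\det\cV_j/\det\cV_i$ are defined exactly when $\cS\not\equiv0$. This means that $Q$ is unique up to a scalar, as happens under \eqref{gen}. In that case Cramer's rule shows that the vector $(\cF(X_i))_i$ is a multiple of $(\det\cV_i)_i$ at generic points. As $X_i$ does not contain $x_i$, formula \eqref{minor} gives for $i\neq j$
\begin{equation}
\Theta_{i,j}\coloneqq\log\Big(\partial_{x_i}\log\frac{\det\cV_j}{\det\cV_i}\Big)=\log\big(\partial_{x_i}\log\cS(X_j)\big)
\end{equation}
wherever the logarithms are defined. The right-hand side does not involve $x_j$. This recovers \cite[Theorems 4.2 and 4.6]{Gal17}.

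%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Concluding remarks}\label{sec:CONCL}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Galleas's determinant equation, the differential equation \eqref{wron} and Baxter's \textsc{t-q} equation with $Q\in\W_n$ all express one fact: the operator $\HH$ has a kernel in $\W_n$. The first-order Riccati equations state this fact on a plane in $\W_n$, and the equation for $h$ states that $Q$ belongs to $\W_n$. The differential description of the spectrum therefore carries the same information as Baxter's equation.

The proof also separates the roles of the algebra and of its representation. Lemma~\ref{lem:exch} holds in the Yang-Baxter algebra itself. The spin chain enters only through the vector $\ket{0}$, the analytic dependence on the parameters, and the fact that the vectors $\cB(x_1)\cdots\cB(x_n)\ket{0}$ span $\V_n$ on some open set of parameters. The same proof applies to any connected analytic family of finite-dimensional representations with these properties.

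\end{document}
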